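\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm,top=25mm,bottom=30mm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A Short Proof that the Greedy Walk\\ Clears Poissonian Dust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each point of a Poisson process on $\RR$ carries two marks with probability
$p>0$, and one mark otherwise. A particle erases a mark where it stands, moves
to the closest other point that is still marked, and repeats. Rolla,
Sidoravicius and Tournier showed that all marks get erased. We give a short
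proof of their theorem, which consists in resampling a half-line twice.
\end{abstract}

\section*{Introduction}

Put one or two marks on each point of a Poisson process on $\RR$, two with
probability $p$, independently for different points. A particle starts at one
of the points. At every step it erases one mark from its location and jumps to
the closest other point that is still marked.

When $p=0$ the particle turns around only finitely often, and it misses all the
points of some half-line. Rolla, Sidoravicius and Tournier~\cite{RST} discovered
that for $p>0$ it erases everything. This note proves their theorem by a shorter
and more elementary argument.

\textit{Background and earlier work.}
The walk with single marks goes back to~\cite{LMK}, and~\cite{BFL} reviews the
questions around it. Whether it visits every point of a planar Poisson process
is still listed as open in~\cite{BCGT}. Double marks were introduced
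in~\cite{RST} to imitate the points that the walk skips in a thin strip.
Gabrysch~\cite{Gab} later adapted the method of~\cite{RST} to walks on two
parallel lines. We know of no other proof of the theorem.

The proof in~\cite{RST} follows the walk and records, at each new point, how
large the next gap must be to force a return. This quantity is dominated by a
stationary one, which is shown to be small infinitely often, and the conditional
Borel--Cantelli lemma then gives one return. A computation with Palm measures
and an induction over alternating excursions turn one return into infinitely
many.

We keep the central idea of that proof. Call a double point a \emph{barrier} if
the walk started there stays strictly to its right ever after. Barriers form the
set $\mathcal Z$ of~\cite{RST}. If they exist they have positive density, and
then they can serve as stepping stones for a long retreat. The remark that two
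passages clear an interval is also taken from~\cite{RST}.

What we change is the way this idea is used. If the walk could escape to
$+\infty$, then resampling a left half-line would create a barrier. If barriers
existed, then resampling the positive half-line would destroy all the negative
ones at once, against the ergodic theorem. These two steps replace the gap
observable, its stationary bound, the Borel--Cantelli argument, the Palm
computation and the induction over excursions. The first step has relatives
in~\cite[Claim~4]{RST} and~\cite[Lemma~3]{Gab}. The second sets a modification
of positive probability against ergodicity, a device familiar from
percolation~\cite{BK}.

\section{Model and Results}

A \emph{configuration} is a function $\omega:\RR\to\{0,1,2\}$, counting marks,
whose set of \emph{marked points} $\{x:\omega(x)\geq1\}$ is locally finite and
unbounded in both directions. To exclude ties, we require that no marked point
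be the midpoint of two others. A point with two marks is \emph{double}, and
$\delta_x$ denotes a single mark at $x$.

The \emph{walk from $x$ in $\omega$}, for a marked point $x$, is defined by
$S_0=x$, $\omega_0=\omega$ and
\[
S_{n+1}=\text{the point $y\neq S_n$ closest to $S_n$ with }\omega_n(y)\geq1,
\qquad
\omega_{n+1}=\omega_n-\delta_{S_n}.
\]
A point $y$ is \emph{marked at time $n$} if $\omega_n(y)\geq1$. From time $n$ on,
the path is that of the walk from $S_n$ in $\omega_n$.

Fix $0<p\leq1$. Under $\PP$, the marked points
\[
\cdots<X_{-1}<X_0=0<X_1<\cdots
\]
form a Poisson process of intensity $1$ with a point added at the origin, and
each of them is independently double with probability $p$. This is the law
called $\PP^1$ in~\cite{RST}. The pairs
$(X_{k+1}-X_k,\,\omega(X_k))$, $k\in\ZZ$, are i.i.d., so $\omega$ seen from any
fixed $X_k$ again has law $\PP$. Almost surely there are no ties.

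\begin{theorem}[{\cite[Theorem~1]{RST}}]
\label{thm}
$\PP$-almost surely, the walk from $0$ erases every mark.
\end{theorem}

The same then holds for all starting points $X_k$ simultaneously. That statement
is translation invariant, so it also holds for the Poisson process without the
added point.

\section{Proofs}

A double point $z$ is a \emph{barrier} of $\omega$ if the walk from $z$ in
$\omega$ satisfies $S_n>z$ for all $n\geq1$. We will use three deterministic
observations.

\begin{itemize}
\item[(A)]
\emph{The walk never jumps over a marked point.} Hence, if it has visited a
point and later travels from one side of that point to the other, no mark
remains there. Also $|S_n|\to\infty$, since no point is visited more than twice.

\item[(B)]
\emph{Suppose that the walk from $x$ in $\omega$ stays in $[x,\infty)$. Let
$\omega'$ agree with $\omega$ on $[x,\infty)$, and let the first marked point to
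the left of $x$ be at least as far away in $\omega'$ as in $\omega$. Then the
walk from $x$ in $\omega'$ follows the same path.} Indeed, by induction, the two
walks have the same options in $[x,\infty)$ at each step, and the option rejected
on the left is no closer in $\omega'$.

\item[(C)]
\emph{A walk in $\omega$ that starts at or to the left of a barrier $z$ leaves a
mark at $z$ forever.} Indeed, at its first visit to $z$, if any, the half-line
$[z,\infty)$ is intact by~(A), while on the left marks have only been erased.
By~(B) the walk continues as the walk from $z$ in $\omega$, which never returns
to $z$.
\end{itemize}

We deduce the theorem from the following statement.

\begin{proposition}
\label{prop}
$\PP$-almost surely, there are no barriers.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
If some mark is never erased, then by~(A) the walk eventually stays on one side
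of it and tends to $+\infty$ or $-\infty$. By symmetry, it suffices to show that
$\PP(S_n\to+\infty)=0$.

For $k\geq1$, let $T_k$ be the time of the first visit to $X_k$, and let
\[
E_k=[\,T_k<\infty\text{ and }S_n\geq X_k\text{ for all }n\geq T_k\,].
\]
If $S_n\to+\infty$, then some $E_k$ occurs. To see this, let $m$ be the last time
with $S_m\leq0$, and let $X_k$ be the leftmost positive point not visited by
time~$m$, so that $m<T_k<\infty$. The points $X_1,\dots,X_{k-1}$ are visited
before time $m$ and passed again between times $m$ and $T_k$. By~(A), no mark is
left in $(0,X_k)$ at time $T_k$. As the walk never returns to $(-\infty,0]$, the
event $E_k$ occurs.

Now fix $k\geq1$ and suppose that $\PP(E_k)>0$. On $E_k$, the configuration
$\omega_{T_k}$ agrees with $\omega$ on $[X_k,\infty)$. Let $d$ be the distance
from $X_k$ to the first marked point on its left in $\omega_{T_k}$.

Obtain $\omega'$ from $\omega$ by resampling, independently, all gaps and marks
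to the left of $X_k$. Seen from $X_k$, it has law $\PP$. Let $z'<z$ be its two
marked points immediately to the left of $X_k$. Given $\omega\in E_k$, there is
positive probability that
\[
z\text{ is double}\qquad\text{and}\qquad d<X_k-z<z-z'.
\]
In that case the walk from $z$ in $\omega'$ first jumps to $X_k$. It then stays
in $[X_k,\infty)$, by~(B) applied to $\omega_{T_k}$ and $\omega'-\delta_z$. So
$z$ is a barrier of $\omega'$, which contradicts Proposition~\ref{prop}.
\end{proof}

To prove the proposition, we show that if the negative barriers are not too
sparse, one wide gap after the origin destroys them all.

\begin{lemma}
\label{lem}
Let $\omega$ be a configuration in which $0$ is marked, and let $r>0$ be such that
\begin{equation}
\label{eq:dense}\tag{$\ast$}
(2x,x)\text{ contains a barrier of }\omega\text{ for every }x\leq-r.
\end{equation}
If a configuration $\omega'$ agrees with $\omega$ on $(-\infty,0]$ and has no
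marks in $(0,2r]$, then $\omega'$ has no barrier in $(-\infty,0)$.
\end{lemma}

\begin{proof}
Suppose that $y<0$ is a barrier of $\omega'$, and consider the walk from $y$ in
$\omega'$. By~(A) it tends to $+\infty$, so it visits $0$ for the first time at
some time $s$, and later makes a first jump into $(0,\infty)$, from $S_t\leq0$ to
$S_{t+1}>2r$, where $t\geq s$. Put
\[
x=\min\{S_s,\dots,S_t\}\in(y,0].
\]
Up to time $s$, the path is also that of the walk from $y$ in $\omega$. Hence all
barriers of $\omega$ in $(-\infty,0)$ are marked at time $s$: those in $[y,0)$
by~(C), and the others because they have not been visited. Those to the left of
$x$ therefore remain marked up to time $t$.

If $x>-r$, then by~\eqref{eq:dense} some point of $(-2r,-r)$ is marked at time
$t$. Its distance to $S_t\in(-r,0]$ is less than $2r$, whereas
$S_{t+1}-S_t>2r$. This is impossible.

If $x\leq-r$, take $u\in[s,t]$ with $S_u=x$. The points of the configuration in
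$(x,0)$ were visited on the way from $y$ to $0$, and passed again on the way from
$0$ to $x$. By~(A), none of them is marked at time $u$. The next jump goes to the
right, by the choice of $x$, so its length is at least $|x|$. But
by~\eqref{eq:dense} some point of $(2x,x)$ is marked at time $u$, and it is
closer. This is impossible too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The events $[X_k\text{ is a barrier}]$, $k\in\ZZ$, are the shifts of a single
event of an i.i.d.\ sequence. Let $\rho$ be their common probability, and suppose
that $\rho>0$. By Birkhoff's ergodic theorem~\cite[Chapter~7]{Dur}, the
proportion of barriers among $X_{-n},\dots,X_{-1}$ tends to $\rho$ almost surely.
Since $X_{-n}/n\to-1$, the number of barriers in $(2x,x)$ is almost surely
asymptotic to $\rho|x|$ as $x\to-\infty$. So~\eqref{eq:dense} holds almost surely
for some integer $r=r(\omega)$, which we take minimal.

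Obtain $\omega'$ from $\omega$ by resampling $(0,\infty)$ independently. Given
$\omega$, it has no marks in $(0,2r]$ with probability $e^{-2r}>0$. By
Lemma~\ref{lem}, with positive probability $\omega'$ has no negative barrier. But
$\omega'$ has law $\PP$, so it has infinitely many negative barriers almost
surely. This contradiction gives $\rho=0$.
\end{proof}

\begin{remark*}
The argument applies to any i.i.d.\ gaps whose law has no atoms, finite mean and
unbounded support. The bound of two marks per point is used in~(A), so we say
nothing about the conjecture of~\cite{RST} that allows more marks. Their separate
result on the mean return time~\cite[Theorem~2]{RST} is neither used nor reproved
here.
\end{remark*}

\end{document}
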